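\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\cQ{\mathcal{Q}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\epsi{\varepsilon}
\def\tm{\widetilde m}
\def\tL{\widetilde L}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sobolev solvability and the Alexandrov principle]{Parabolic equations with a measurable coefficient: Sobolev solvability is equivalent to the Alexandrov maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a(t,x)$ be measurable and bounded between two positive constants. We give a necessary and sufficient condition for the unique solvability of $u_t-a\Delta u=f$ in $W^{1,2}_p$. For $p<2$, solvability is equivalent to a scale-invariant Alexandrov maximum principle with exponent $p$. For $p>2$, it is equivalent to that principle for the time-reversed operator with exponent $p'$. In each case it suffices to test one solution, the one with data $|x|^2$. The criterion comes from a weighted Calder\'on--Zygmund theory which holds for every such coefficient and every $1<p<\infty$. We characterize the admissible weights with logarithm in BMO, and find weights for which the estimate holds with Burkholder's constant, regardless of the ellipticity. As applications, we obtain a sharp comparison between the solvability intervals of any two coefficients. In one space dimension we also show that a singular set of parabolic dimension $s\le1$ leaves exactly the range $(3-s)'\le p\le 3-s$.
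\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and let $a=a(t,x)$ be a measurable function on $\cQ=(0,1)\times\bR^d$ such that
\begin{equation}\label{eq:ell}
 \kappa\le a(t,x)\le\kappa^{-1},\qquad 0<\kappa<1.
\end{equation}
This paper is about the Cauchy problem
\begin{equation}\label{eq:main}
 Lu:=u_t-a\Delta u=f\quad\text{in }\cQ,\qquad u(0,\cdot)=0,
\end{equation}
and the estimate
\begin{equation}\label{eq:est}
 \|u_t\|_{L_p}+\|D^2u\|_{L_p}\le N\|f\|_{L_p}.
\end{equation}
For $d=1$, \eqref{eq:main} is the general nondivergence equation without lower-order terms, and $v=u_x$ solves the general divergence equation $v_t-(av_x)_x=f_x$.

Problem \eqref{eq:main} is always solvable when $p=2$. For other exponents, the available results are of two kinds. The first kind consists of sufficient conditions, which ask $a$ to have small mean oscillation in some of the variables; see \cite{Krylov2008,Dong2020} and the references there. The second kind consists of counterexamples. For $d=1$, Krylov \cite{Krylov2016} showed that unique solvability can fail for every $p\notin[3/2,3]$. Dong and Li \cite{DL} recently showed that \eqref{eq:est} can fail at $p=2/(1\pm\kappa)$, and so at any given $p\ne2$ if $\kappa$ is small. They also proved solvability for $|p-2|<c\kappa$ and deduced from it the Alexandrov maximum principle for $p>2-c\kappa$. Neither kind of result says what decides solvability for a given coefficient and a given exponent.

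We answer this question. Let $U$ solve $LU=0$ with initial value $|x|^2/(2d)$ and put $m=\Delta U$. Let $\tm$ be the same function for the time-reversed equation. Our main result, Theorem \ref{thm:main}, states that \eqref{eq:main} is uniquely solvable in $W^{1,2}_p$ if and only if $m$ and $\tm$ satisfy reverse H\"older inequalities with exponents $p$ and $p'=p/(p-1)$, respectively. These in turn are equivalent to Alexandrov maximum principles. In particular, for $d=1$ and $3/2<p<2$, the implication used in \cite{DL} can be reversed for each individual operator: the scale-invariant bound on $\sup u$ by $\|Lu\|_{L_p}$ implies the bound \eqref{eq:est} on the second derivatives.

The reason is that the $L_p$ theory survives for all $p$ and all measurable $a$ once the measure is changed. Theorem \ref{thm:weights} describes the weights for which the estimate holds by a Muckenhoupt condition involving $m$ and $\tm$. Solvability in $W^{1,2}_p$ then means that the weight $1$ is among them. Theorem \ref{thm:sharp} gives, for each $p$, a weight for which the constant is $\max\{p,p'\}-1$ and does not involve $\kappa$.

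We give two applications. The first compares the solvability intervals of two arbitrary coefficients, with an optimal constant. The second accounts for the difference between the ranges in \cite{Krylov2016} and \cite{DL}. If $d=1$ and $a$ is regular off a set of parabolic dimension $s\in[0,1]$, then \eqref{eq:main} is solvable for $(3-s)'\le p\le3-s$, however small $\kappa$ is, and this range is exact. It equals $[3/2,3]$ for $s=0$ and shrinks to $\{2\}$ at $s=1$.

Several earlier ideas enter the proofs. Positive adjoint solutions such as $m$, and their connection with the Alexandrov principle, were studied by Bauman \cite{Bauman}, Fabes and Stroock \cite{FS}, and Escauriaza \cite{Esc2000}; see also \cite{HW}. Lemmas \ref{lem:doubling}--\ref{lem:adjoint} are versions of results from that theory, which we prove in the form needed here. For elliptic operators with VMO coefficients, Escauriaza \cite{Esc1994} used the adjoint solution as a weight in a weak type $(1,1)$ estimate. Criteria for $L_p$ estimates in terms of all local solutions go back to Caffarelli \cite{Caf} and, in divergence form, to Shen \cite{Shen}. The closest analogue of our weighted theory is the work of Astala, Iwaniec, and Saksman \cite{AIS} on planar Beltrami operators, in which powers of a Jacobian serve as weights. It rests on a quasiconformal change of variables that makes the coefficient constant. Having no such change of variables for \eqref{eq:main}, we use Lerner's method of sparse domination \cite{Lerner}.

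The proof of Theorem \ref{thm:sharp} combines Burkholder's functions \cite{Bur,BM} with a decomposition by an obstacle problem. Such a decomposition was used for Riesz transforms in \cite{OSS}, and a related projection argument underlies the recent proof of Iwaniec's conjecture in \cite{Aga}. Our examples adapt the spatial and temporal perturbations of \cite{DL}. For $d\ge2$ we treat only scalar coefficients, since for general matrices even the $W^{1,2}_2$ theory fails.

The paper is arranged as follows. Section \ref{sec:main} contains the statements. In Section \ref{sec:adjoint} we study $m$ and $\tm$. Theorems \ref{thm:sharp} and \ref{thm:weights} are proved in Sections \ref{sec:sharp} and \ref{sec:weights}, and the solvability criterion and the comparison of intervals in Section \ref{sec:alex}. Section \ref{sec:singular} deals with small singular sets.

\section{Main results}\label{sec:main}

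We extend $a$ by $1$ outside $\cQ$ and set $\tL=-\partial_t-a\Delta$. The reflection $t\mapsto1-t$ turns $\tL$ into an operator of the form \eqref{eq:main}, so every statement about $L$ has a counterpart for $\tL$. By $\mathring W^{1,2}_p(\cQ)$ we denote the space of $u$ with $u,Du,D^2u,u_t\in L_p(\cQ)$ and $u(0,\cdot)=0$.

A \emph{cube} of radius $r$ is a set
\[
 Q_r(t_0,x_0)=(t_0-r^2,t_0+r^2)\times\big(x_0+(-r,r)^d\big)\subset\bR^{d+1}.
\]
Cubes are the balls of the parabolic distance. We write $\lambda Q$ for the concentric cube of radius $\lambda r$, $\av f_Q$ for the average of $f$ over $Q$, and $\partial_pQ$ for the parabolic boundary. The space BMO is defined with these cubes. A function $w\ge0$ belongs to $RH_p$ if $\av{w^p}_Q^{1/p}\le N\av w_Q<\infty$ for all cubes $Q$.

Let $U$ and $\widetilde U$ be the solutions of $LU=0$ and $\tL\widetilde U=0$ in $\bR^{d+1}$ such that
\[
 U=t+\frac{|x|^2}{2d}\quad\text{for }t\le0,\qquad
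 \widetilde U=-t+\frac{|x|^2}{2d}\quad\text{for }t\ge1 .
\]
They are given by the $W^{1,2}_2$ theory; see Section \ref{sec:L2}. Set
\[
 m=\Delta U,\qquad \tm=\Delta\widetilde U .
\]
Then $m_t=\Delta(am)$ and $-\tm_t=\Delta(a\tm)$. We shall see that both functions are positive a.e.\ and belong to $RH_2$.

We say that $L$ satisfies the \emph{Alexandrov maximum principle with exponent $p$} if there is $N$ such that
\begin{equation}\label{eq:alex}
 \av{u_+}_Q\le Nr^2\av{(Lu)_+^p}_Q^{1/p}
\end{equation}
for every cube $Q$, where $r$ is its radius, and every $u\in W^{1,2}_{d+1}(Q)$ with $u\le0$ on $\partial_pQ$. For $\tL$, the top of $Q$ takes the place of the bottom.

\begin{theorem}\label{thm:main}
Let $a$ be measurable and satisfy \eqref{eq:ell}, and let $1<p<\infty$. The following are equivalent.

(i) For every $f\in L_p(\cQ)$, problem \eqref{eq:main} has a unique solution in $\mathring W^{1,2}_p(\cQ)$.

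(ii) The Alexandrov maximum principle holds for $L$ with exponent $p$, and for $\tL$ with exponent $p'$.

(iii) $m\in RH_p$ and $\tm\in RH_{p'}$.

If these conditions hold and $p>(d+2)/2$, then \eqref{eq:alex} holds with $\sup_Qu_+$ on the left.
\end{theorem}

All three conditions hold for $p=2$. Therefore, for $p<2$, only the conditions on $L$ and $\tm$ are restrictive, and for $p>2$ only those on $\tL$ and $m$. By Gehring's lemma, the exponents satisfying (i) form an open interval
\[
 (p_-(a),p_+(a)),\qquad 1\le p_-(a)<2<p_+(a)\le\infty .
\]
Its endpoints need not be conjugate; see Remark \ref{rem:independent}.

To state the weighted results, let $\cD$ be the set of $f\in L_2(\bR^{d+1})$ which vanish for large $|t|$. For $f\in\cD$, let $Gf$ be the $W^{1,2}_2$ solution of $Lu=f$ which vanishes for large negative $t$. A weight is a measurable function $\omega$ with $0<\omega<\infty$ a.e., and $\|f\|_{L_p(\omega)}^p=\int_{\bR^{d+1}}|f|^p\omega$.

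\begin{theorem}\label{thm:weights}
Let $a$ be as above, $1<p<\infty$, and let $\omega$ be a weight. If
\begin{equation}\label{eq:Ap}
 \sup_Q\frac{\av{\omega m^p}_Q^{1/p}\,\av{\omega^{1-p'}\tm^{p'}}_Q^{1/p'}}{\av m_Q\av\tm_Q}<\infty,
\end{equation}
then there is $N$ such that, for all $f\in\cD$ and $u=Gf$,
\begin{equation}\label{eq:west}
 \|u_t\|_{L_p(\omega)}+\|\Delta u\|_{L_p(\omega)}\le N\|f\|_{L_p(\omega)}.
\end{equation}
Conversely, if $\log\omega\in{\rm BMO}$ and \eqref{eq:west} holds, then so does \eqref{eq:Ap}.
\end{theorem}

If $a$ depends only on $t$, then $m=\tm=1$ and \eqref{eq:Ap} is the $A_p$ condition. If $d=1$, then $v=(Gf)_x$ is the energy solution of $v_t-(av_x)_x=f_x$, and $v_x=\Delta u$. So the theorem also characterizes the gradient estimate for the divergence equation.

\begin{theorem}\label{thm:sharp}
Let $a$ be as above, $1<p<\infty$, and $p^*=\max\{p,p'\}$. Put
\[
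 \omega_p=a^{-1}(am)^{2-p}\quad\text{if }p\ge2,\qquad
 \omega_p=a^{-1}(a\tm)^{2-p}\quad\text{if }p\le2 .
\]
Then, for all $f\in\cD$ and $u=Gf$,
\begin{equation}\label{eq:sharp}
 \|u_t+a\Delta u\|_{L_p(\omega_p)}\le(p^*-1)\|u_t-a\Delta u\|_{L_p(\omega_p)}.
\end{equation}
\end{theorem}

We measure the two halves of the solvability interval by
\[
 \ell_+(a)=\frac12-\frac1{p_+(a)},\qquad \ell_-(a)=\frac1{p_-(a)}-\frac12 .
\]

\begin{corollary}\label{cor:compare}
Let $a$ be as above, and let $b$ be measurable with $\theta\le b/a\le\theta^{-1}$ in $\cQ$, where $0<\theta<1$. Then
\[
 \theta\,\ell_\pm(a)\le\ell_\pm(b)\le\theta^{-1}\ell_\pm(a).
\]
\end{corollary}

\begin{remark}
Since $\ell_\pm(1)=1/2$, the case $a\equiv1$ says that every coefficient satisfying \eqref{eq:ell} is solvable for $2/(1+\kappa)<p<2/(1-\kappa)$. The examples in \cite{DL} fail at these endpoints. So the factor $\theta$ is optimal, and by the proof of the corollary so is the constant in \eqref{eq:sharp}.
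\end{remark}

Finally, let $d=1$. We call $a$ \emph{regular off a set of dimension $s$} if there are a nonempty closed set $\Sigma\subset\bR^2$ and a constant $C$ with the following two properties, in which $\rho$ is the parabolic distance to $\Sigma$. First, $a$ is locally Lipschitz in $x$ off $\Sigma$, and $|a_x|\le C/\rho$. Second, for every cube $Q$ of radius $R$,
\begin{equation}\label{eq:dim}
 |Q\cap\{\rho<r\}|\le C(r/R)^{3-s}|Q|,\qquad 0<r<R .
\end{equation}
No regularity in $t$ is assumed, and $C$ need not be small.

\begin{theorem}\label{thm:singular}
Let $d=1$ and $0\le s\le1$.

(i) If $a$ satisfies \eqref{eq:ell} and is regular off a set of dimension $s$, then \eqref{eq:main} is uniquely solvable in $\mathring W^{1,2}_p(\cQ)$ for $(3-s)'\le p\le3-s$.

(ii) For every other $p\in(1,\infty)$ there are $\kappa$ and such a coefficient for which unique solvability fails. The coefficient can be taken smooth off a compact subset of the line $\{x=0\}$.
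\end{theorem}

\section{The positive adjoint solutions}\label{sec:adjoint}

In this section $N$ and $c$ are positive constants depending only on $d$, $\kappa$, and any indicated parameters. They do not depend on the position or length of the strip outside which $a=1$. We may therefore normalize any cube to be $Q_1(0,0)$.

\subsection{The \texorpdfstring{$L_2$}{L2} theory}\label{sec:L2}

If $u\in W^{1,2}_2(\{t<\tau\})$, then $\int_{t<\tau}u_t\Delta u=-\frac12\int|Du(\tau,x)|^2\,dx\le0$. Hence
\begin{equation}\label{eq:L2}
 \int_{t<\tau}\frac{(u_t+a\Delta u)^2}{a}\le\int_{t<\tau}\frac{(Lu)^2}{a}.
\end{equation}
With the method of continuity, this gives the existence and uniqueness of $Gf$. It also gives the usual interior $W^{1,2}_2$ estimate. On a strip of finite length, bounded lower-order terms do not affect unique solvability. So the Cauchy problem is also uniquely solvable when the solution and the right-hand side are multiplied by $\exp(\pm\sqrt{1+|x|^2})$ before taking norms. We refer to these as the classes with exponential decay and growth. The function $U-t-|x|^2/(2d)$ is by definition the solution with right-hand side $a-1$ in the class with exponential growth, and similarly for $\widetilde U$.

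For $f\in\cD$ and $u=Gf$, put
\[
 Tf=\Delta u,\qquad Sf=u_t+a\Delta u=f+2aTf .
\]
Both operators are bounded in $L_2(\bR^{d+1})$. Let $\widetilde G,\widetilde T,\widetilde S$ be the corresponding operators for $\tL$. If $u\in W^{1,2}_p$ vanishes at the bottom of a strip and $v\in W^{1,2}_{p'}$ at its top, then integration by parts over the strip gives
\begin{equation}\label{eq:dual}
 \int\Delta u\,\tL v=\int Lu\,\Delta v .
\end{equation}
Thus $\int gTf=\int f\widetilde Tg$ and $\int gSf/a=\int f\widetilde Sg/a$ for $f,g\in\cD$.

Call $a$ \emph{smooth} if $a-1\in C_0^\infty(\cQ)$. In that case $n=am$ solves $Ln=(a_t/a)n$. So $m$, and likewise $\tm$, is smooth, has bounded derivatives, and lies between two positive constants depending on $a$. For a general $a$, choose smooth $a_k\to a$ a.e.\ satisfying \eqref{eq:ell}. If $L_ku_k=Lu$, then $L_k(u_k-u)=(a_k-a)\Delta u$. It follows that
\begin{equation}\label{eq:approx}
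 G_kf\to Gf\ \text{ in }W^{1,2}_2\text{ of every strip},\qquad
 m_k\to m,\ \ \tm_k\to\tm\ \text{ in }L_{2,\rm loc}.
\end{equation}

\subsection{Doubling and pointwise bounds}

The first proof selects an extremal scale, as in \cite{SY}.

\begin{lemma}\label{lem:doubling}
There is $\gamma=\gamma(d,\kappa)>d$ such that, for smooth $a$ and $|t-t_0|\le Cr^2$,
\begin{equation}\label{eq:slice}
 \int_{\bR^d}m(t,x)\Big(1+\frac{|x-x_0|^2}{r^2}\Big)^{-\gamma}dx
 \le N_C\int_{|x-x_0|<r}m(t_0,x)\,dx .
\end{equation}
There is $\alpha=\alpha(d,\kappa)\in(0,1)$ such that, for every $a$ and all cubes $P\subset Q$ of radii $r$ and $R$,
\begin{equation}\label{eq:doubling}
 0<\av m_{2Q}\le N\av m_Q,\qquad \av m_P\le N(R/r)^{d-\alpha}\av m_Q .
\end{equation}
The same holds for $\tm$.
\end{lemma}

\begin{proof}
Let $a$ be smooth, $x_0=0$, $\phi(y)=(1+|y|^2)^{-\gamma}$, and $\psi(y)=(1-|y|^2)_+^2$. Put
\[
 I(t,R)=\int m(t,x)\phi(x/R)\,dx,\qquad J(t,R)=\int m(t,x)\psi(x/R)\,dx .
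\]
Since $m_t=\Delta(am)$ and $|\Delta\phi|\le N_\gamma\phi$, we have
\begin{equation}\label{eq:It}
 |\partial_tI(t,R)|\le N_\gamma R^{-2}I(t,R).
\end{equation}
Given $\theta\ge1$, let $\varphi=\varrho^{-\beta}\psi(x/\varrho)$, where $\varrho^2=r^2+\theta(t_0-t)$. With $y=x/\varrho$ and $z=1-|y|^2>0$,
\[
 \varrho^{\beta+2}(\varphi_t+a\Delta\varphi)=\tfrac12\theta\beta z^2-2\theta z|y|^2+a(8|y|^2-4dz).
\]
This is nonnegative if $\beta=\beta(\theta)>d$ is large enough. Then $\int m\varphi\,dx$ is nondecreasing in $t$, that is,
\begin{equation}\label{eq:J}
 J\big(t_0-(R^2-r^2)/\theta,R\big)\le(R/r)^{\beta(\theta)}J(t_0,r),\qquad R\ge r .
\end{equation}

Fix $\gamma=\beta(1)$. As $m$ is bounded, $R^{-\gamma}I(t_0,R)$ attains its maximum over $R\ge r$. Fix such an $R$. For $K\ge1$, put
\[
 t_1=t_0-R^2+r^2,\qquad t_2=t_1-(1-K^{-2})R^2 .
\]
Considering $|y|\le K/2$ and $|y|>K/2$ separately, we see that
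\[
 \phi(y)\le2\psi(y/K)+5^\gamma K^{-2\gamma}\phi(y/K).
\]
By \eqref{eq:It} and the choice of $R$, with $N$ independent of $K$,
\begin{align*}
 I(t_0,R)\le NI(t_2,R)&\le NJ(t_2,KR)+NK^{-2\gamma}I(t_0,KR)\\
 &\le NJ(t_2,KR)+NK^{-\gamma}I(t_0,R).
\end{align*}
Fix $K$ so that the last term can be absorbed. Using \eqref{eq:J} with $\theta=K^2$ and then with $\theta=1$, we get
\[
 (R/r)^\gamma I(t_0,r)\le I(t_0,R)\le NJ(t_1,R)\le N(R/r)^\gamma J(t_0,r).
\]
Together with \eqref{eq:It}, this proves \eqref{eq:slice}.

By \eqref{eq:slice}, the measures $m(t,x)\,dx$ on $\bR^d$ are doubling, uniformly in $t$. A doubling measure on $\bR^d$ gives a ball of radius $r$ at most $N(r/R)^\alpha$ times the mass of a ball of radius $R$ containing it. This and \eqref{eq:slice} yield \eqref{eq:doubling} for smooth $a$, and \eqref{eq:approx} extends the upper bounds to all $a$. The averages are positive by doubling, because $m=1$ for $t<0$.
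\end{proof}

We shall use the averages
\[
 A_Q(f)=\frac{\av{|f|\tm}_Q}{\av\tm_Q}.
\]

\begin{lemma}\label{lem:green}
Let $Q=Q_1(0,0)$ and $Q'=Q_1(20,4e_1)$. If $f\ge0$ is bounded and vanishes outside $Q$, then
\[
 0\le Gf\le NA_Q(f)\quad\text{a.e.\ outside }\tfrac54Q,\qquad
 Gf\ge cA_Q(f)\quad\text{a.e.\ in }Q'.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:approx}, we may assume that $a$ is smooth. The function $u=Gf$ is nonnegative and bounded, vanishes for $t\le-1$, and solves $Lu=0$ off $\overline Q$. By the equation for $\tm$,
\begin{equation}\label{eq:mass}
 \int_{\bR^d}u(t,x)\tm(t,x)\,dx=\int_Qf\tm,\qquad t\ge1 .
\end{equation}
Let $M$ be the supremum of $u$ outside $\frac54Q$. By the maximum principle, it is attained on the top or the lateral boundary of $\frac54Q$. From that point we can move forward in time and then to $Q'$, staying at a fixed distance from $Q$. The Krylov--Safonov Harnack inequality \cite{KS}, followed by \eqref{eq:mass} and doubling, gives
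\[
 M\le N\inf_{Q'}u\le NA_Q(f).
\]
For large $N$, the function $NMe^{N(t+2)}(1+|x|^2)^{-\gamma}$ is a supersolution which is at least $M$ on $\frac54Q$. It therefore dominates $u$ outside $\frac54Q$. Now \eqref{eq:mass} at $t=2$ and \eqref{eq:slice} give $A_Q(f)\le NM$.
\end{proof}

The next lemma is the reason why one solution controls all the others.

\begin{lemma}\label{lem:adjoint}
Let $w\in L_2(2Q)$ satisfy $w_t=\Delta(aw)$ in $2Q$. Then, for every $\delta>0$,
\begin{gather}
 \av{w^2}_{\frac32Q}^{1/2}\le N_\delta\av{|w|^\delta}_{2Q}^{1/\delta},\label{eq:wRH}\\
 |w|\le N_\delta\frac{m}{\av m_Q}\av{|w|^\delta}_{2Q}^{1/\delta}\quad\text{a.e.\ in }Q.\label{eq:wm}
\end{gather}
\end{lemma}

\begin{proof}
Let $Q=Q_1(0,0)$, and take $\chi\in C_0^\infty(\frac32Q)$ equal to $1$ on $\frac43Q$. Let $g\ge0$ be bounded and vanish outside $Q$, and put $v=\widetilde Gg$. From $\int w\tL(\chi v)=0$ we get
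\begin{equation}\label{eq:comm}
 \Big|\int wg\Big|\le N\int_{\frac32Q\setminus\frac43Q}|w|\,(|v|+|Dv|).
\end{equation}
By the parabolic Sobolev embedding, there is $q>2$ such that the $L_q(2Q)$ norms of $v$ and $Dv$ are at most $N\|g\|_{L_2}$. Hence $\|w\|_{L_2(Q)}\le N\|w\|_{L_{q'}(2Q)}$. Applying this on small cubes, and then using the inequalities of H\"older and Young, we find
\[
 \|w\|_{L_2(\lambda Q)}\le\tfrac12\|w\|_{L_2(\lambda'Q)}+N_\delta(\lambda'-\lambda)^{-N_\delta}\|w\|_{L_\delta(2Q)},
 \qquad1\le\lambda<\lambda'\le2 .
\]
The standard iteration in $\lambda$ gives \eqref{eq:wRH}.

By Lemma \ref{lem:green} for $\tL$ and the interior $W^{1,2}_2$ estimate, the $L_2$ norms of $v$ and $Dv$ on $\frac32Q\setminus\frac43Q$ are at most $N\av{gm}_Q/\av m_Q$. So \eqref{eq:comm} also gives
\[
 \Big|\int wg\Big|\le\frac{N\|w\|_{L_2(\frac32Q)}}{\av m_Q}\int gm .
\]
Since $g\ge0$ is arbitrary, \eqref{eq:wm} follows from \eqref{eq:wRH}.
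\end{proof}

Taking $w=m$ and $\delta=1$ in \eqref{eq:wRH} and using doubling, we obtain $m\in RH_2$. Likewise $\tm\in RH_2$. Thus both are $A_\infty$ weights, and there is $\epsi=\epsi(d,\kappa)>0$ such that
\begin{equation}\label{eq:negative}
 \av{m^{-\epsi}}_Q\le N\av m_Q^{-\epsi},\qquad \av{\tm^{-\epsi}}_Q\le N\av\tm_Q^{-\epsi}.
\end{equation}
In particular, $m$ and $\tm$ are positive a.e., and their logarithms are in BMO.

We close the section with a lower bound for $T$.

\begin{lemma}\label{lem:lower}
If $f\ge0$ is bounded and vanishes outside $Q$, then for every $\delta>0$,
\[
 A_Q(f)\le N_\delta\av{|Tf|^\delta}_{6Q}^{1/\delta}.
\]
\end{lemma}

\begin{proof}
Let $Q=Q_1(0,0)$ and $u=Gf$. The cubes $P_j=Q_1(2j,4e_1)$, $0\le j\le10$, form a column. The function $u$ vanishes at its bottom, and $u_t=aTf$ in it. Since $P_{10}=Q'$, Lemma \ref{lem:green} gives
\[
 A_Q(f)\le N\int_{Q'}u\le N\sum_j\int_{P_j}|Tf|.
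\]
We have $2P_j\subset6Q\setminus\overline Q$, and $w=Tf$ solves $w_t=\Delta(aw)$ there. It remains to apply \eqref{eq:wRH}.
\end{proof}

\section{The estimate with Burkholder's constant}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. The same argument gives the weak type estimate
\begin{equation}\label{eq:weak}
 \int_{\{|Tf|>\lambda\tm\}}\tm^2\le\frac{N(\kappa)}\lambda\int|f|\tm,\qquad\lambda>0,
\end{equation}
for bounded $f$ with bounded support.

\subsection{A decomposition}

Let $a$ be smooth and let $f$ be bounded with bounded support. Fix $\lambda>0$ and a strip $\Omega=(-\tau,\tau)\times\bR^d$ containing the support of $f$. Put
\[
 d\nu=a\tm^2\,dx\,dt,\qquad \xi=\frac{|f|}{a\tm},\qquad\eta=\frac{|Sf|}{a\tm}.
\]

Suppose that $w\in W^{1,2}_2(\Omega)$ vanishes at $t=-\tau$ and that $w,Lw\in L_1(\Omega)$. Then, with $\sgn0=0$,
\begin{equation}\label{eq:kato}
 \int_\Omega\tm\,\sgn(w)\,Lw\ge0 .
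\end{equation}
Indeed, for $\Phi(s)=\sqrt{s^2+h^2}-h$ we have $L\Phi(w)\le\Phi'(w)Lw$. Multiply by $\tm$ and a cutoff function of $x/R$, integrate by parts using $-\tm_t=\Delta(a\tm)$, and discard the nonnegative term at $t=\tau$. Then let $R\to\infty$ and $h\to0$.

Let $\beta_j(s)=\max\{-1,\min\{1,js\}\}$. Since $\beta_j$ is Lipschitz, there is $w_j\in W^{1,2}_2(\Omega)$ with zero initial value such that
\[
 Lw_j+g_j=f,\qquad g_j=\lambda a\tm\,\beta_j(w_j).
\]
By the maximum principle, $|w_j|\le G|f|\in L_1(\Omega)$. From \eqref{eq:kato} we get $\int|g_j|\tm\le\int|f|\tm$. So the $g_j$ are bounded in $L_1\cap L_\infty$, and the $w_j$ are bounded in $W^{1,2}_2(\Omega)$. Along a subsequence, $w_j\to w$ weakly and a.e., and $g_j\to g$ weakly in $L_2$. Here $w,g\in L_1(\Omega)$ and
\[
 f=g+Lw,\qquad|g|\le\lambda a\tm,\qquad g=\lambda a\tm\sgn w\quad\text{on }E:=\{w\ne0\}.
\]
Applying \eqref{eq:kato} to $w$, we obtain
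\begin{equation}\label{eq:E}
 \lambda\nu(E)\le\int_E\xi\,d\nu .
\end{equation}
Almost everywhere on $\Omega\setminus E$ we have $w_t=\Delta w=0$. Hence $f=g$, $Sf=Sg$, and $\xi\le\lambda$ there. Applying \eqref{eq:L2} to $Gg$ now gives
\begin{equation}\label{eq:Ec}
 \int_{\Omega\setminus E}\eta^2\,d\nu\le\int_{\Omega\setminus E}\xi^2\,d\nu+\lambda^2\nu(E).
\end{equation}

By Chebyshev's inequality, \eqref{eq:Ec}, and \eqref{eq:E},
\[
 \nu(\Omega\cap\{\eta>\lambda\})\le2\nu(E)+\lambda^{-1}\int_{\Omega\setminus E}\xi\,d\nu\le2\lambda^{-1}\int|f|\tm .
\]
Since $2aTf=Sf-f$, letting $\tau\to\infty$ proves \eqref{eq:weak} for smooth $a$. The general case follows from \eqref{eq:approx} and Fatou's lemma.

\subsection{Proof of Theorem \ref{thm:sharp}}

The case $p=2$ is \eqref{eq:L2}. Let $1<p<2$, and keep $a$ and $f$ as above. Define
\[
 B_\lambda=\begin{cases}\eta^2-\xi^2,&\xi+\eta\le\lambda,\\ \lambda^2-2\lambda\xi,&\xi+\eta>\lambda.\end{cases}
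\]
The first expression minus the second equals $\eta^2-(\lambda-\xi)^2$. Hence $B_\lambda\le\lambda^2-2\lambda\xi$ everywhere, and $B_\lambda\le\eta^2-\xi^2$ where $\xi\le\lambda$. By \eqref{eq:Ec} and \eqref{eq:E},
\begin{equation}\label{eq:B}
 \int_\Omega B_\lambda\,d\nu\le\int_{\Omega\setminus E}(\eta^2-\xi^2)\,d\nu+\int_E(\lambda^2-2\lambda\xi)\,d\nu\le0 .
\end{equation}
A direct computation gives
\[
 \int_0^\infty B_\lambda\lambda^{p-3}\,d\lambda=\frac2{p(2-p)}\Big(\eta-\frac\xi{p-1}\Big)(\xi+\eta)^{p-1}.
\]
Burkholder's pointwise inequality \cite{Bur} states that, for $\xi,\eta\ge0$ and $1<p<2$,
\[
 \eta^p-\Big(\frac\xi{p-1}\Big)^p\le p^{2-p}\Big(\eta-\frac\xi{p-1}\Big)(\xi+\eta)^{p-1}.
\]
We may integrate \eqref{eq:B} against $\lambda^{p-3}\,d\lambda$ and use Fubini's theorem. Indeed, $\int_0^\infty|B_\lambda|\lambda^{p-3}\,d\lambda\le N_p(\xi+\eta)^p$, and $Sf\in L_p(\Omega)$ because $Gf$ is in the class with exponential decay. The result is
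\[
 \int_\Omega\eta^p\,d\nu\le(p-1)^{-p}\int_\Omega\xi^p\,d\nu .
\]
As $\tau\to\infty$, this becomes \eqref{eq:sharp}. Fatou's lemma extends it first to measurable $a$, by \eqref{eq:approx}, and then to all $f\in\cD$, by truncation.

Let $p>2$. By what we have proved, applied to $\tL$, the norm of $\widetilde S$ in $L_{p'}(a^{-1}(am)^{2-p'})$ is at most $p-1$. The dual of this space under the pairing $\int fg/a$ is $L_p(\omega_p)$. Since $\int gSf/a=\int f\widetilde Sg/a$, the theorem follows. \qed

\section{Weighted estimates}\label{sec:weights}

\subsection{A pointwise bound}

Up to a null set, a cube is the disjoint union of $2^{d+2}$ cubes of half its radius. Repeating this division produces its dyadic subcubes.

\begin{lemma}\label{lem:sparse}
Let $f$ be bounded and vanish outside a cube $Q^0$. There are a family $\cF$ of dyadic subcubes of $Q^0$ and disjoint sets $E_Q\subset Q$, $Q\in\cF$, such that $|E_Q|\ge|Q|/2$ and
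\[
 |Tf|\le N(d,\kappa)\sum_{Q\in\cF}A_{3Q}(f)\frac m{\av m_Q}\mathbf 1_Q\quad\text{a.e.\ in }Q^0 .
\]
\end{lemma}

\begin{proof}
For a cube $Q$, let $h_Q=T(f\mathbf 1_{3Q})$. We first show that, for some $\delta=\delta(d,\kappa)>0$,
\begin{equation}\label{eq:kolm}
 \av{|h_Q|^\delta}_{3Q}^{1/\delta}\le NA_{3Q}(f).
\end{equation}
Put $W=\tm/\av\tm_{3Q}$, so that $\av{W^2}_{3Q}\le N$. By \eqref{eq:weak} and Kolmogorov's inequality for $|h_Q|/W$ and the measure $W^2\,dx\,dt$,
\[
 \av{|h_Q|^{1/2}W^{3/2}}_{3Q}\le NA_{3Q}(f)^{1/2}.
\]
By H\"older's inequality,
\[
 \av{|h_Q|^\delta}_{3Q}\le\av{|h_Q|^{1/2}W^{3/2}}_{3Q}^{2\delta}\,\av{W^{-3\delta/(1-2\delta)}}_{3Q}^{1-2\delta}.
\]
So \eqref{eq:kolm} follows from \eqref{eq:negative} if $3\delta/(1-2\delta)=\epsi$.

Now fix $Q$. If $A_{3Q}(f)=0$, then $h_Q=0$ and we select no subcubes of $Q$. Otherwise put
\[
 \Phi=\Big(\frac{|h_Q|}{A_{3Q}(f)}\Big)^\delta+\frac{|f|\tm}{\av{|f|\tm}_{3Q}}
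 +\Big(\frac{\av m_Q}m\Big)^\epsi+\Big(\frac{\av\tm_Q}\tm\Big)^\epsi .
\]
Then $\av\Phi_{3Q}\le N$. Select the maximal dyadic cubes $P\subset Q$ with $\av\Phi_{3P}>K$. By the Hardy--Littlewood weak type inequality, we can fix $K=K(d,\kappa)$ so that $\sum|P|\le|Q|/2$. Let $E_Q=Q\setminus\bigcup P$.

Almost everywhere on $E_Q$ we have $\Phi\le K$, and hence
\[
 |h_Q|\le NA_{3Q}(f)\le NA_{3Q}(f)\frac m{\av m_Q}.
\]
For a selected cube $P$, maximality gives $\av\Phi_{3P}\le2^{d+2}K$. By Jensen's inequality and doubling,
\[
 \av m_P\ge c\av m_Q,\qquad A_{3P}(f)\le NA_{3Q}(f),\qquad\av{|h_Q|^\delta}_{3P}^{1/\delta}\le NA_{3Q}(f).
\]
The function $w=h_Q-h_P=T(f\mathbf 1_{3Q\setminus3P})$ solves $w_t=\Delta(aw)$ in $3P$. By \eqref{eq:wm}, \eqref{eq:kolm} for $P$, and the last display, $|w|\le NA_{3Q}(f)m/\av m_Q$ a.e.\ in $P$. Altogether,
\[
 |h_Q|\mathbf 1_Q\le NA_{3Q}(f)\frac m{\av m_Q}\mathbf 1_Q+\sum_P|h_P|\mathbf 1_P\quad\text{a.e.}
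\]
Start from $h_{Q^0}=Tf$ and iterate. After $k$ steps the remainder is supported on a set of measure at most $2^{-k}|Q^0|$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weights}}

Since $u_t=f+aTf$, estimate \eqref{eq:west} says that $T$ is bounded in $L_p(\omega)$. The constants below may depend on $p$ and $\omega$.

Assume \eqref{eq:Ap}. Let $\mu_1$ and $\mu_2$ be the measures with densities $\omega m^p$ and $\omega^{1-p'}\tm^{p'}$, and put $V_Q=|Q|\av m_Q\av\tm_Q$. Let $E\subset Q$ and $|E|\ge|Q|/2$. By \eqref{eq:negative} and Chebyshev's inequality, $m\ge c\av m_Q$ and $\tm\ge c\av\tm_Q$ on at least half of $E$. Using also \eqref{eq:Ap}, doubling, and H\"older's inequality, we get
\begin{equation}\label{eq:chain}
 \mu_1(3Q)^{1/p}\mu_2(3Q)^{1/p'}\le NV_Q\le N\int_Em\tm\le N\mu_1(E)^{1/p}\mu_2(E)^{1/p'}.
\end{equation}
It follows that $\mu_i(3Q)\le N\mu_i(E)$ for $i=1,2$. In particular $\mu_i$ is doubling, so the maximal operator $M_i$ with respect to $\mu_i$ is bounded in $L_q(\mu_i)$ for all $q>1$.

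Let $f$ and $g$ be bounded and vanish outside a cube $Q^0$. Put
\[
 F=|f|\,\omega^{p'-1}\tm^{1-p'},\qquad H=|g|\,\omega^{-1}m^{1-p}.
\]
Then $\|F\|_{L_p(\mu_2)}=\|f\|_{L_p(\omega)}$ and $\|H\|_{L_{p'}(\mu_1)}=\|g\|_{L_{p'}(\omega^{1-p'})}$. By Lemma \ref{lem:sparse} and \eqref{eq:chain},
\begin{align*}
 \int|gTf|&\le N\sum_{Q\in\cF}\frac1{V_Q}\int_{3Q}F\,d\mu_2\int_QH\,d\mu_1\\
 &\le N\sum_{Q\in\cF}\mu_2(E_Q)^{1/p}\mu_1(E_Q)^{1/p'}\inf_QM_2F\,\inf_QM_1H\\
 &\le N\|M_2F\|_{L_p(\mu_2)}\|M_1H\|_{L_{p'}(\mu_1)}
 \le N\|f\|_{L_p(\omega)}\|g\|_{L_{p'}(\omega^{1-p'})}.
\end{align*}
This proves \eqref{eq:west} for such $f$. Truncation and Fatou's lemma give it for all $f\in\cD$.

Conversely, assume \eqref{eq:west} and $\log\omega\in{\rm BMO}$. Put $\omega_Q=\exp\av{\log\omega}_Q$. By the John--Nirenberg inequality, $\av{\omega^s}_{6Q}\le N\omega_Q^s$ for small $|s|$. Let $f\ge0$ be bounded and vanish outside $Q$. For small $\delta$, Lemma \ref{lem:lower} and H\"older's inequality give
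\[
 A_Q(f)\le N\av{|Tf|^p\omega}_{6Q}^{1/p}\,\av{\omega^{-\delta/(p-\delta)}}_{6Q}^{(p-\delta)/(p\delta)}
 \le N\omega_Q^{-1/p}\av{f^p\omega}_Q^{1/p}.
\]
Taking the supremum over $f$, we obtain
\[
 \av{\omega^{1-p'}\tm^{p'}}_Q^{1/p'}\le N\omega_Q^{-1/p}\av\tm_Q .
\]
By \eqref{eq:dual}, $\widetilde T$ is bounded in $L_{p'}(\omega^{1-p'})$. So the same argument gives
\begin{equation}\label{eq:half}
 \av{\omega m^p}_Q^{1/p}\le N\omega_Q^{1/p}\av m_Q .
\end{equation}
The product of the last two inequalities is \eqref{eq:Ap}. \qed

\section{Solvability and the Alexandrov maximum principle}\label{sec:alex}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:weights} with $\omega=1$, condition (iii) is equivalent to
\begin{equation}\label{eq:Tp}
 \|Tf\|_{L_p(\bR^{d+1})}\le N\|f\|_{L_p(\bR^{d+1})},\qquad f\in\cD .
\end{equation}

\emph{\eqref{eq:Tp} implies (i).} Let $f\in L_2(\cQ)\cap L_p(\cQ)$ and $u=Gf$. Then
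\begin{equation}\label{eq:heat}
 u_t-\Delta u=f+(a-1)Tf .
\end{equation}
The $L_p$ theory of the heat equation shows that $u\in\mathring W^{1,2}_p(\cQ)$, with norm at most $N\|f\|_{L_p}$. Existence for all $f\in L_p(\cQ)$ follows by density. By duality, $\widetilde T$ is bounded in $L_{p'}$. So $\tL v=g$, $v(1,\cdot)=0$, is solvable in $W^{1,2}_{p'}(\cQ)$ for every $g\in L_{p'}(\cQ)$. If $u\in\mathring W^{1,2}_p(\cQ)$ and $Lu=0$, then \eqref{eq:dual} gives $\Delta u=0$. Hence $u_t=0$ and $u=0$.

\emph{(i) implies \eqref{eq:Tp}.} Let $g\in L_p(\cQ)$ with $e^{|x|}g\in L_2(\cQ)$. The solution given by (i) coincides with $Gg$ in $\cQ$. For $p\ge2$ this is because both lie in the class with exponential growth. For $p<2$ it is because $Gg$ has exponential decay and so belongs to $\mathring W^{1,2}_p(\cQ)$. By the open mapping theorem, $\|Tg\|_{L_p(\cQ)}\le N\|g\|_{L_p}$.

Now let $f$ be bounded with bounded support in $\bR^{d+1}$. Let $u_0$ be the solution of $\partial_tu_0-\Delta u_0=f$ vanishing for large negative $t$. Then $Gf=u_0+Gg$, where $g=(a-1)\Delta u_0$ is as in the preceding paragraph. Thus $\|Tf\|_{L_p(\cQ)}\le N\|f\|_{L_p}$. Since $a=1$ off $\cQ$, \eqref{eq:heat} gives \eqref{eq:Tp} for such $f$, and truncation gives it in general.

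\emph{\eqref{eq:Tp} implies (ii).} Let $u$ and $Q$ be as in \eqref{eq:alex}, and put $f=(Lu)_+\mathbf 1_Q$. For the smooth approximations $a_k$, the maximum principle in $W^{1,2}_{d+1}$ gives $u\le G_k((L_ku)_+\mathbf 1_Q)$ in $Q$. In the limit, $u_+\le Gf$ in $Q$. The function $Gf$ vanishes below $Q$, so
\[
 \|Gf\|_{L_p(Q)}\le2r^2\|\partial_tGf\|_{L_p}\le Nr^2\|f\|_{L_p}.
\]
This proves \eqref{eq:alex}. If $p>(d+2)/2$, the embedding $W^{1,2}_p\subset L_\infty$ and scaling bound $\sup_QGf$ by the right-hand side of \eqref{eq:alex}, which is the last assertion of the theorem. The argument for $\tL$ and $p'$ is the same.

\emph{(ii) implies (iii).} By symmetry we may assume $p\le2$. Then $m\in RH_p$, and we must show that $\tm\in RH_{p'}$. Let $Q=Q_1(0,0)$, and let $f\ge0$ be bounded and vanish outside $Q$. Put $u_k=G_kf$ and $A_k=\av{f\tm_k}_Q/\av{\tm_k}_Q$. By Lemma \ref{lem:green}, $u_k\le N_0A_k$ outside $\frac54Q$ and $u_k\ge c_0A_k$ in $Q'$. For $\lambda\ge5$, consider the cube and the function
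\[
 Q^*=(-1,2\lambda^2-1)\times(-\lambda,\lambda)^d,\qquad
 \Psi_k=N_0A_k\lambda^{-2}\big(|x|^2+2d\kappa^{-1}(t+1)\big).
\]
We have $L\Psi_k\ge0$ and $u_k\le\Psi_k$ on $\partial_pQ^*$. Fix $\lambda=\lambda(d,\kappa)$ so large that $\Psi_k\le c_0A_k/2$ in $Q'$. Applying \eqref{eq:alex} to $u_k-\Psi_k$ in $Q^*$, we get
\[
 A_k\le N\|Lu_k\|_{L_p(Q^*)}.
\]
By \eqref{eq:approx}, $A_k\to A_Q(f)$ and $Lu_k\to f$ in $L_2(Q^*)$. Hence $\av{f\tm}_Q\le N\av\tm_Q\av{f^p}_Q^{1/p}$. The supremum over $f$ gives the reverse H\"older inequality on $Q$, and by scaling it holds on every cube.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compare}]
We indicate the coefficient by a subscript. Since we may exchange $a$ and $b$ and reverse time, it suffices to prove $\ell_+(b)\ge\theta\ell_+(a)$. The function $e=(b-a)/(b+a)$ vanishes off $\cQ$, satisfies $|e|\le(1-\theta)/(1+\theta)$, and
\[
 \frac{2a}{a+b}L_bu=L_au-e\,(u_t+a\Delta u).
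\]
Hence, for $f\in\cD$,
\[
 G_bf=G_ah,\qquad h=\sum_{j\ge0}(eS_a)^j\Big(\frac{2af}{a+b}\Big),
\]
where the series converges in $L_2$ by \eqref{eq:L2}. Let $2<q<2/(1-\theta)$, so that $(q-1)\sup|e|<1$. By Theorem \ref{thm:sharp}, $\|h\|_{L_q(\omega)}\le N\|f\|_{L_q(\omega)}$ with $\omega=m_a^{2-q}$, and $T_b$ is bounded in $L_q(\omega)$. Now \eqref{eq:half} for $b$ and \eqref{eq:negative} for $a$ give
\[
 \av{m_b^qm_a^{2-q}}_Q^{1/q}\le N\av{m_b}_Q\av{m_a}_Q^{2/q-1}.
\]
Let $2<s<p_+(a)$, so that $m_a\in RH_s$, and define $p$ by $1/p=1/q+(1-2/q)/s$. By H\"older's inequality,
\[
 \av{m_b^p}_Q^{1/p}\le\av{m_b^qm_a^{2-q}}_Q^{1/q}\av{m_a^s}_Q^{(1-2/q)/s}\le N\av{m_b}_Q .
\]
By Theorem \ref{thm:main},
\[
 \ell_+(b)>\frac12-\frac1p=\Big(1-\frac2q\Big)\Big(\frac12-\frac1s\Big).
\]
Let $q\to2/(1-\theta)$ and $s\to p_+(a)$.
\end{proof}

\section{Coefficients with a small singular set}\label{sec:singular}

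\subsection{Proof of Theorem \ref{thm:singular} (i)}

Let $P$ be a cube with center $X$ and radius $r\le\rho(X)/3$. Then $|a_x|\le C/r$ in $2P$. Difference quotients in $x$ and the interior $W^{1,2}_2$ estimate show that $m_x\in L_{2,\rm loc}(2P)$. Thus $m$ is a weak solution of $m_t=(am_x+a_xm)_x$ in $2P$. Moser's local boundedness estimate gives
\begin{equation}\label{eq:moser}
 \|m\|_{L_\infty(P)}\le N(\kappa,C)\av m_{2P}.
\end{equation}
Given a cube $Q$ of radius $R$, apply this with $X\in Q\setminus\Sigma$ and $r=\min\{R,\rho(X)\}/3$. By \eqref{eq:doubling},
\[
 m\le N(1+R/\rho)^{1-\alpha}\av m_Q\quad\text{a.e.\ in }Q .
\]
By \eqref{eq:dim}, $\av{(R/\rho)^q}_Q\le N$ whenever $0<q<3-s$. Since $\alpha>0$, it follows that $m\in RH_{3-s}$. The same proof applies to $\tm$, and Theorem \ref{thm:main} gives the result. \qed

\subsection{Proof of Theorem \ref{thm:singular} (ii)}

Time reversal exchanges $m$ and $\tm$. So, given $p>3-s$, it suffices to construct a coefficient with $m\notin L_{p,\rm loc}$. We work in $Q=Q_1(0,0)$, which a parabolic dilation and a translation then move into $\cQ$.

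Fix even functions $\chi,\zeta\in C_0^\infty(-1,1)$ such that $0\le\chi\le1$, $\zeta\ge0$, $\int\zeta=1$, and such that $\chi=1$ and $\zeta=0$ on $[-\frac12,\frac12]$. For $0<r<1/20$, put
\[
 J=\lfloor r^{-s}\rfloor,\qquad t_j=\frac j{4J},\qquad P_j=Q_r(t_j,0),\qquad0\le j<J .
\]
The $t_j$ are more than $4r^2$ apart. Define $g,h\in C_0^\infty(-1,1)$ by
\[
 g''(x)=\frac1r\chi\Big(\frac x{2r}\Big)-c_1\zeta(x),\qquad
 h'(t)=\frac1r\sum_j\chi\Big(\frac{t-t_j}{2r^2}\Big)-c_2\zeta(t),
\]
where $c_1,c_2$ make the integrals of the right-hand sides vanish. For $g$ we also use that the right-hand side is even. We have $0\le c_1\le4$ and $0\le c_2\le4Jr\le4$. Therefore $|g|$, $|h|$, $-g''$, and $-h'$ are bounded above by an absolute constant. So there is $\epsi_0\in(0,1/2)$, independent of $r$, such that
\[
 \varphi(t,x)=\epsi_0\big(\chi(t)g(x)+\chi(x)h(t)\big)\in C_0^\infty(Q)
\]
satisfies
\[
 \varphi_t,\ \varphi_{xx}\ge-\tfrac12\quad\text{in }Q,\qquad
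 1+\varphi_t=1+\varphi_{xx}=M:=1+\epsi_0/r\quad\text{in each }P_j .
\]

Let $Q$ be the cube of generation $0$. The cubes of generation $k+1$ are the rescaled copies of the $P_j$ inside those of generation $k$. Thus generation $k$ consists of $J^k$ disjoint cubes of radius $r^k$, centered on $\{x=0\}$. Start from $U_0=t+x^2/2$. Obtain $U_{k+1}$ from $U_k$ by adding
\[
 M^kr^{2k}\varphi\big(r^{-2k}(t-t'),r^{-k}x\big)
\]
for each cube of generation $k$, where $(t',0)$ is its center. By induction, $\partial_tU_k=\partial_x^2U_k=M^k$ on these cubes. Since $M^2Jr^3\le(r+\epsi_0)^2<1$, the sequence converges in $W^{1,2}_2(Q)$ to a function $U$. Outside $Q$ we have $U=U_0$.

Let $\Sigma\subset\{x=0\}$ be the compact set of points which lie in a cube of every generation. Off $\Sigma$, the function $U$ is smooth. On a cube of generation $k$ with the next generation removed, $(U_t,U_{xx})$ is a rescaled copy of $M^k(1+\varphi_t,1+\varphi_{xx})$. Put $a=U_t/U_{xx}$ off $\Sigma$ and $a=1$ on $\Sigma$. Then \eqref{eq:ell} holds with some $\kappa=\kappa(r)$, and $m=U_{xx}$ by uniqueness.

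On the region just described, $|a_x|\le N(r)r^{-k}$ and $\rho\le2r^k$. Hence $|a_x|\le C/\rho$. A cube of radius comparable to $r^k$ meets a bounded number of cubes of generation $k$, and each of these contains at most $r^{-s(l-k)}$ cubes of generation $l\ge k$. This gives \eqref{eq:dim}. So $a$ is regular off a set of dimension $s$. Finally,
\[
 \int_Qm^p\ge c\sum_{k\ge0}(M^pJr^3)^k,\qquad M^pJr^3\ge\tfrac12\epsi_0^p\,r^{3-s-p}.
\]
Since $p>3-s$, the series diverges when $r$ is small. \qed

\begin{remark}\label{rem:independent}
Take $s=0$ in this construction, so that $\Sigma$ is the origin, and redefine $a$ to be $1$ for $t\ge0$. The function $m$ does not change for $t<0$ and is still not in $L_p(Q)$. Now $\tm=1$ for $t>0$. By doubling, $\av\tm_P$ is comparable to $1$ for every cube $P$ with center $X$ and radius at least $\rho(X)/3$. Together with \eqref{eq:moser} for $\tm$, this gives $\|\tm\|_{L_\infty(P)}\le N\av\tm_P$ for all cubes $P$. Thus $p_-(a)=1$, whereas $3<p_+(a)\le p$.
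\end{remark}

\end{document}
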